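\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\mL}{\mathcal L}
\newcommand{\Ld}{\mathcal L_{\mathrm{div}}^{\leqslant}}
\newcommand{\LA}{\mathcal L_{\mathcal A}^{\leqslant}}
\newcommand{\e}{\mathrm e}
\newcommand{\te}{\tilde{\mathrm e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
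\newcommand{\cc}{^{\circ\circ}}

\title{Real closed valued fields with analytic structure and exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add exponentiation to real closed valued fields with separated analytic structure, either on the valuation ring or on the whole field, and prove one-sorted quantifier elimination and weak o-minimality. We reach the same conclusions for series whose coefficients are analytic functions definable in an o-minimal structure with analytic cell decomposition. In particular, the field of transseries with its exponential and all formal power series is weakly o-minimal.
\end{abstract}

\maketitle

\section{Introduction}

The model theory of analytic functions on valued fields goes back to Denef and van den Dries \cite{DD} and Lipshitz \cite{L}, and received its axiomatic form from Cluckers and Lipshitz \cite{CL}. In the real closed case the basic result is due to Cubides Kovacsics and Haskell \cite{CH}. They proved that a real closed valued field with separated analytic structure eliminates quantifiers in one sort and is \emph{weakly o-minimal}: in each model of its theory, the definable subsets of the line are finite unions of convex sets. Separated series may be divergent, but they reduce to polynomials on the residue field and are not defined beyond the valuation ring. The exponential function therefore lies outside their theorem.

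Later work has enlarged this picture in several directions. \'Angel and Caicedo \cite{AC} obtained quantifier elimination and weak o-minimality for restricted analytic functions together with an exponential on the valuation ring. Their series converge, and their models embed in models of the o-minimal theory of \cite{DMM} expanded by a convex set, as in \cite{DL}. Nguyen, Stout and Vermeulen \cite{NSV} proved Hensel minimality for ordered valued fields with real analytic structure, where the functions live on closed boxes and there is no unrestricted exponential. Halevi, Hasson and Peterzil \cite{HHP} showed that a pure real closed valued field stays weakly o-minimal under weakly o-minimal expansions of its residue field and value group. Such expansions do not lift functions to the valued field.

To our knowledge, separated series have not been combined with exponentiation, or with lifts of transcendental functions from the residue field. We do both. Call an exponential \emph{compatible} if it is given by the exponential series on the maximal ideal, induces an o-minimal exponential with $\exp'=\exp$ on the residue field, and satisfies $\exp x>x$ above the valuation ring when it is defined there. Our results (Theorems \ref{thm:QE}, \ref{thm:wom} and \ref{thm:exp}, and Corollaries \ref{cor:A} and \ref{cor:B}) may be summarized as follows.

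\begin{thmA}
Let $K$ be a real closed valued field with separated analytic $\cA$-structure, where $\cA$ contains the exponential series. For every compatible exponential, on the valuation ring or on all of $K$, the theory of $(K,\exp)$ has quantifier elimination in an explicit one-sorted language and is weakly o-minimal. Moreover, some elementary extension of $K$ carries a compatible exponential defined on the whole field.
\end{thmA}

\begin{thmB}
Let $\cR$ be an o-minimal expansion of the real field with analytic cell decomposition. Expand a real closed Hahn field $\R(\!(t^\Gamma)\!)$ by all series
\[
\sum_{\omega,\nu} f_{\omega,\nu}(u)\,t^\omega\rho^\nu ,
\]
where $\omega\geqslant0$ runs through a well-ordered set and the $f_{\omega,\nu}$ are $\cR$-definable analytic functions on a common open set. Add predicates for the $\cR$-definable sets in the residue field. The resulting theory has quantifier elimination and is weakly o-minimal. If $\cR$ defines $\exp$, the same holds for the transseries and for the surreal numbers, with their global $\exp$ and $\log$ adjoined.
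\end{thmB}

Theorem A is not confined to a canonical exponential. On $\R(\!(t^\Q)\!)$ it covers, for instance, exponentials with $\exp(1)=e+t$. Its language contains symbols for implicitly defined functions and for definable subsets of the residue field, since $\R_{\exp}$ itself does not eliminate quantifiers. Theorem B applies to $\R_{\mathrm{an},\exp}$ \cite{DM} and to the Pfaffian closure of $\R_{\mathrm{an}}$ \cite{LS}. It imposes no convergence condition and no bound on the complexity of the coefficients: one may take $\sum_n\exp_n(u)\rho^n$, where $\exp_n$ is the $n$-th iterate of $\exp$. With a global exponential the balls $a+K^\circ$ are the fibres of $x\mapsto v(\exp x)$, so these theories are not Hensel minimal in the sense of \cite{CHR}.

The proofs extend embeddings one element at a time, as is done for analytic structures in \cite{BD}. The main difficulty is to enlarge the residue field. For Theorem A, which uses \cite{CH} as an input, we do this with Ax's theorem \cite{Ax} and the strong extensions of \cite{Kir}. Regular solutions of exponential equations are also lifted from a residue field by Berarducci and Gallinaro \cite{BG}, in definably complete fields. For Theorem B we prove a version of the strong Noetherian property of \cite{CL} at generic points of the residue field. The passage to a global exponential adapts the method of Ressayre \cite{Res} and of van den Dries, Macintyre and Marker \cite{DMM}; see also \cite{DS,AC}.

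Section \ref{sec:setting} introduces the two theories. We eliminate quantifiers in Section \ref{sec:QE} and deduce weak o-minimality in Section \ref{sec:wom}. Section \ref{sec:global} treats the global exponential.

\section{The setting}\label{sec:setting}

We follow the notation of \cite{CH}. Valuations are convex and are written multiplicatively. Thus $K^\circ=\{v\leqslant1\}$ is the valuation ring and $K\cc=\{v<1\}$ is its maximal ideal. We write $\Gamma_K$ for the value group, $\wt K$ for the residue field and $\tilde a$ for the residue of $a$. Elements of $K\cc$ are called \emph{small}. The language of ordered valued fields is $\Ld$. By Cherlin and Dickmann \cite{CD}, the theory of non-trivially valued real closed fields eliminates quantifiers in $\Ld$, and hence is weakly o-minimal. Our larger languages contain $^{-1}$, so substructures are fields. Partial functions are extended by $0$.

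Let $E$ be a real closed subfield of an ordered valued field, and let $x\notin E$. Then $x$ is of exactly one of three kinds over $E$.
\begin{itemize}
\item[(i)] For every $a\in E$ there is $a'\in E$ with $v(x-a')<v(x-a)$. Then $E(x)$ is an immediate extension of $E$.
\item[(ii)] For some $a\in E$ we have $v(x-a)\notin\Gamma_E$. Then $E(x)$ has residue field $\wt E$ and value group $\Gamma_E\,v(x-a)^\Z$. As an ordered valued field it is determined by the sign of $x-a$ and the cut of $v(x-a)$ in $\Gamma_E$.
\item[(iii)] For some $a\in E$ and $d\in E^\times$, the element $(x-a)/d$ is a unit with residue outside $\wt E$. Then $\Gamma_{E(x)}=\Gamma_E$.
\end{itemize}

\subsection{Separated analytic structure and exponentials}

A separated analytic $\cA$-structure on $K$ \cite[Section 4]{CL} interprets the elements of certain rings of power series $A_{m,n}$ as functions $(K^\circ)^m\times(K\cc)^n\to K^\circ$. These rings admit substitution and Weierstrass division and preparation. Let $\LA$ be $\Ld$ with $^{-1}$ and a symbol for each series. Let $T_\cA$ be the theory of non-trivially valued real closed fields with separated analytic $\cA$-structure.

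\begin{theorem}[\cite{CL,CH}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item $T_\cA$ has quantifier elimination.
\item The analytic structure of a substructure of a model extends to its real closure.
\item Let $E\models T_\cA$ and let $\tau(X)$ be a term in one variable with parameters in $E$. There is a finite partition of $E$ into $\Ld(E)$-definable sets, on each of which either $\tau=0$ or $v(\tau-R)<v(R)$ for some $R\in E(X)$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 3.2]{CH}. The elimination is uniform in the model, because \cite[Theorem 6.3.7]{CL} reduces each formula to a valued field formula applied to terms, and \cite{CD} then applies. Part (2) is \cite[Theorem 4.5.11]{CL}. For (3), \cite[Theorem 5.5.3]{CL} writes $\tau(X)$ and $\tau(1/X)$ on $E^\circ$ piecewise as a rational function times a strong unit. The proof of \cite[Lemma 4.9]{CH} refines the pieces so that the strong unit has constant leading term.

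\begin{lemma}\label{lem:A}
Let $N,N'\models T_\cA$, let $E\subseteq N$ be a non-trivially valued substructure and let $j\colon E\to N'$ be an embedding.
\begin{enumerate}
\item The real closure of $E$ in $N$ is a substructure, and $j$ extends to it.
\item Let $E$ be real closed and $x\in N$. Let $E\langle x\rangle_\cA$ be the real closure of the substructure generated by $E$ and $x$. It is an immediate extension of the real closure of $E(x)$. Every extension of $j$ to the ordered valued field $E(x)$ extends to an $\LA$-embedding of $E\langle x\rangle_\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}, the real closure of $E$ expands to a model which satisfies the same sentences over $E$ as $N$ and $N'$. Its elements are definable over $E$ in the language of ordered fields, and (1) follows. In (2), $E$ is a model, so it is elementary in $N$ and, through $j$, in $N'$. Theorem \ref{thm:known}(3) therefore holds in $N$ and $N'$ with the data found in $E$. Hence the generated substructure is immediate over $E(x)$, and the $\Ld$-type of $x$ over $E$ decides all atomic formulas. Now apply (1).
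\end{proof}

From now on we assume that $\theta(\rho)=\sum_n\rho^n/n!$ belongs to $A_{0,1}$.

\begin{definition}
Let $K\models T_\cA$. A \emph{compatible exponential on $K^\circ$} is an isomorphism $\e$ from $(K^\circ,+)$ onto the group of positive units such that $\e=\theta$ on $K\cc$, the induced structure $(\wt K,\te)$ is o-minimal, and $\te'=\te$. Such an $\e$ is increasing. A \emph{compatible exponential on $K$} is an increasing isomorphism $\exp\colon(K,+)\to(K^{>0},\cdot)$ which extends such an $\e$ and satisfies $\exp x>x$ for $x>K^\circ$.
\end{definition}

\begin{remark}\label{rem:lift}
Every o-minimal exponential $\te$ on $\wt K$ with $\te'=\te$ lifts to a compatible one on $K^\circ$; compare \cite{Kuh}. Indeed, $\theta$ is an isomorphism $K\cc\to1+K\cc$ by Weierstrass preparation. Lift a $\Q$-basis of $\wt K$ and its image under $\te$ arbitrarily, and extend by $\Q$-linearity.
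\end{remark}

Let $P=(P_1,\dots,P_n)$ be polynomials over $\Z$ in $(X,Y,Z)$, where $Y$ and $Z$ are $n$-tuples. A solution $\eta\in\wt K^n$ of $P(\tilde c,\eta,\te(\eta))=0$ is \emph{regular} if the matrix $(\partial P_i/\partial Y_k+Z_k\,\partial P_i/\partial Z_k)$ is invertible at $(\tilde c,\eta,\te(\eta))$. Regular solutions are isolated. By o-minimality there are finitely many, and each is definable over $\tilde c$.

\begin{lemma}\label{lem:hensel}
Let $c$ and $y$ be tuples from $K^\circ$ such that $\tilde y$ is a regular solution for $\tilde c$. There is a unique small tuple $r$ with $P(c,y+r,\e(y+r))=0$. Its coordinates are given by $\LA$-terms in $c$, $y$ and $\e(y)$.
\end{lemma}

\begin{proof}
Write $\e(y_i+r_i)=\e(y_i)\theta(r_i)$ and multiply the system by the inverse of its Jacobian matrix at $y$. It becomes $F_i(a,\delta,r)=0$ for $i\leqslant n$. Here $a$ is integral, $\delta$ is small, both are rational in $c,y,\e(y)$, and $F_i$ is a series of $\cA$ congruent to $\rho_i$ modulo $(\delta)+(\rho)^2$. The series $F_n$ is regular of degree one in $\rho_n$. By Weierstrass preparation, the last equation is equivalent to $r_n=R(a,\delta,r_1,\dots,r_{n-1})$ with $R\in(\delta)+(\rho)^2$. Substitution leaves a system of the same form in $n-1$ unknowns, and we conclude by induction.
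\end{proof}

Let $h_{P,k,i}(c)$ be the $i$-th coordinate of the lift, given by the lemma, of the $k$-th regular solution for $\tilde c$ in lexicographic order. It is $0$ if there is no such solution. The language $\mL_\e$ consists of $\LA$, a constant for a non-zero small element, $\e$, the functions $h_{P,k,i}$, and a predicate for the preimage of each $\emptyset$-definable set of $(\wt K,\te)$. We let $T_\e$ be the complete $\mL_\e$-theory of $K$. The inverse of $\e$ is one of the $h_{P,k,i}$.

Call a subfield $C$ of the residue field \emph{closed} if it contains the coordinates of all regular solutions of systems with parameters in $C$. We use the following consequence of Ax's theorem \cite{Ax}.

\begin{theorem}[{\cite[Theorem 1.2]{Kir}}]\label{thm:ax}
If $C$ is closed and $\eta_1,\dots,\eta_n$, with $n\geqslant1$, are $\Q$-linearly independent modulo $C$, then $\operatorname{trdeg}_C C(\eta,\te(\eta))\geqslant n+1$.
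\end{theorem}

\subsection{Series with definable coefficients}\label{sub:series}

Fix an o-minimal expansion $\cR$ of the real field with analytic cell decomposition. Fix also an ordered abelian group $\Omega$, possibly trivial. For an $\cR$-definable open set $U\subseteq\R^m$, let $H(U)$ be the ring of definable analytic functions on $U$; parameters are allowed throughout. For a ring $C$ and $\rho=(\rho_1,\dots,\rho_n)$, let $C\{\rho\}$ be the ring of formal sums
\[
F=\sum_{\omega\in S,\ \nu\in\N^n}f_{\omega,\nu}\,t^\omega\rho^\nu,\qquad f_{\omega,\nu}\in C,\quad S\subseteq\Omega^{\geqslant0}\text{ well-ordered}.
\]
Put $\ol F=f_{0,0}$ and $B(U,n)=H(U)\{\rho\}$.

Let $\Gamma\supseteq\Omega$ be a divisible ordered abelian group, and give $\R(\!(t^\Gamma)\!)$ its natural valuation. For $F\in B(U,n)$, $a\in U$ and small tuples $s,r$, Neumann's lemma allows us to define
\[
F(a+s,r)=\sum_{\omega,\nu,\alpha}\frac{\partial^\alpha f_{\omega,\nu}(a)}{\alpha!}\,s^\alpha t^\omega r^\nu .
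\]
The language $\mL_\cB$ consists of $\Ld$, the inverse, these functions, and a predicate for the preimage under the residue map of each $\cR$-definable set. Let $T_\cB$ be the theory of non-trivially valued real closed $\mL_\cB$-structures which satisfy every universal sentence true in all these Hahn fields. Its models include the Hahn fields with $\Gamma\neq0$, their directed unions, and the Puiseux series when $\Omega=\Z$. We use the same name for a definable set and for its interpretation in a residue field.

\begin{lemma}\label{lem:calc}
In every model of $T_\cB$ the following hold.
\begin{enumerate}
\item Evaluation is a ring homomorphism compatible with restriction of $U$. The residue of $F(c,r)$ is $\ol F(\tilde c)$.
\item Let $F\in B(U,n)$ with $U\subseteq\R^m$, and let $G\in B(V,l)^m$ and $G'\in B(V,l)^n$ satisfy $\ol G(V)\subseteq U$ and $\ol{G'}=0$. Then the composite $F(G,G')$ is given by an element of $B(V,l)$.
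\item If $\ol F$ has no zero, then $F$ is invertible in $B(U,n)$.
\item Let $F=\sum_kF_k\rho_n^k\in B(V,n)$, where $\ol{F_k}=0$ for $k<d$ and $\ol{F_d}$ has no zero. Let $C$ be an $H(V)$-algebra. Then each $G\in C\{\rho\}$ can be written $QF+R$ with $Q,R\in C\{\rho\}$ and $\deg_{\rho_n}R<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about functions are universal, so we check them in Hahn fields. There (1) is clear. For (2), take
\[
\sum_{\omega,\nu,\alpha}\frac{(\partial^\alpha f_{\omega,\nu})\circ\ol G}{\alpha!}\,(G-\ol G)^\alpha\,t^\omega\,(G')^\nu .
\]
By Neumann's lemma in the lexicographically ordered group $\Omega\times\Z^l$, each coefficient is a finite sum and the series lies in $B(V,l)$. It defines the composite, by the chain rule for Taylor series and the associativity of substitution. A geometric series gives (3).

For (4), write $F=F'+\rho_n^dW$ with $\deg_{\rho_n}F'<d$. Then $W$ is invertible, and each monomial of $F'$ involves a positive power of $t$ or one of $\rho_1,\dots,\rho_{n-1}$. Let $D$ take the quotient on division by $\rho_n^d$, and set $M(Z)=-D(ZW^{-1}F')$. The sum $Z=\sum_kM^k(DG)$ exists by Neumann's lemma, applied to series in $t,\rho_1,\dots,\rho_{n-1}$ over $C[\![\rho_n]\!]$. For $Q=ZW^{-1}$ we get $D(QF)=Z-M(Z)=DG$, as required.
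\end{proof}

A model $N$ of $T_\cB$ embeds in a model of the common theory of the Hahn fields, whose residue field is an elementary extension of $\cR$. Call a tuple $b$ from $N^\circ$ \emph{generic} if $\tilde b$ lies in no $\cR$-definable set with empty interior. A \emph{neighbourhood} of $b$ is a connected $\cR$-definable open set containing $\tilde b$. If $b$ is generic and $V$ is a neighbourhood, then a non-zero $f\in H(V)$ does not vanish at $\tilde b$. So $f$ has no zero on a smaller neighbourhood.

\begin{lemma}\label{lem:generic}
Let $E$ be a substructure of $N$. Every tuple $c$ from $E^\circ$ has the form $f(b)+r$, where $b$ is a generic tuple from $E^\circ$, $f$ is a definable analytic map on a neighbourhood of $b$, and $r$ is a small tuple from $E$. Moreover, $\wt E$ is definably closed, and hence is an elementary extension of $\cR$.
\end{lemma}

\begin{proof}
Let $b$ be a subtuple of $c$ whose residues form a basis of $\tilde c$ for definable closure. Then $b$ is generic. By analytic cell decomposition, any tuple definable over $\tilde c$ equals $f(\tilde b)$ for a definable map $f$ which is analytic on an open cell containing $\tilde b$. This tuple is the residue of $f(b)$, which lies in $E$. Both assertions follow, the last by definable choice.
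\end{proof}

\section{Quantifier elimination}\label{sec:QE}

In this section and the next, $T$ is either $T_\e$ or $T_\cB$, and $\mL$ is its language. In both cases the residue field carries an o-minimal structure, and embeddings of substructures induce elementary maps on residue fields.

\begin{theorem}\label{thm:QE}
The theory $T$ has quantifier elimination.
\end{theorem}

\begin{proof}
Let $N,N'\models T$ with $N'$ being $|N|^+$-saturated. It suffices to show that a maximal embedding $j\colon E\to N'$ of a substructure of $N$ has domain $N$. We use the Extension Lemma below. By its first part, $E$ is real closed. Suppose $x\in N\setminus E$. If $x$ is of kind (i) or (ii), then $j$ extends to the ordered valued field $E(x)$ by \cite{CD} and saturation, and part (2) contradicts maximality. If $x$ is of kind (iii), we may assume $x\in N^\circ$ and $\tilde x\notin\wt E$. Saturation and part (3) then give a contradiction.
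\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $N,N'\models T$, let $E$ be a substructure of $N$ and let $j\colon E\to N'$ be an embedding.
\begin{enumerate}
\item The real closure of $E$ in $N$ is a substructure, and $j$ extends to it.
\end{enumerate}
Suppose now that $E$ is real closed and $x\in N\setminus E$. Let $E\langle x\rangle$ be the least real closed substructure containing $E$ and $x$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $x$ is of kind \textup{(i)} or \textup{(ii)}, then $E\langle x\rangle$ is an immediate extension of the real closure of $E(x)$. Every extension of $j$ to the ordered valued field $E(x)$ extends to an embedding of $E\langle x\rangle$.
\item If $x\in N^\circ$ and $\tilde x\notin\wt E$, then $\Gamma_{E\langle x\rangle}=\Gamma_E$. If the residue of $x'\in N'^\circ$ realizes the image of the type of $\tilde x$ over $\wt E$, then $j$ extends to an embedding of $E\langle x\rangle$ sending $x$ to $x'$.
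\end{enumerate}
\end{lemma}

\subsection{The Extension Lemma for exponentials}

Here $T=T_\e$. We begin with a test for substructures and embeddings.

\begin{lemma}\label{lem:test}
Let $F\supseteq E$ be an $\LA$-substructure of $N$, and let $j_F\colon F\to N'$ be an $\LA$-embedding which extends $j$ and induces an elementary map on $\wt F$. Suppose that $\wt F$ is closed, and that each of its elements has a lift $y\in F^\circ$ with $\e(y)\in F$ and $j_F(\e(y))=\e(j_F(y))$. Then $F$ is an $\mL_\e$-substructure and $j_F$ is an $\mL_\e$-embedding.
\end{lemma}

\begin{proof}
The identity $\e(y+r)=\e(y)\theta(r)$ for small $r$ shows that $F$ is closed under $\e$ and that $j_F$ commutes with $\e$. The regular solutions for parameters in $\wt F$ lie in $\wt F$, so their lifts lie in $F$ by Lemma \ref{lem:hensel}. An elementary map respects the list of regular solutions and its order. By uniqueness of lifts, $j_F$ commutes with each $h_{P,k,i}$. The predicates are preserved by hypothesis.
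\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext} for $T_\e$]
Since $E$ is closed under the $h_{P,k,i}$, the field $\wt E$ is closed, and in particular real closed. In the situations of (1) and (2), the fields given by Lemma \ref{lem:A} thus have residue field $\wt E$. Lemma \ref{lem:test}, with lifts taken in $E$, proves both parts.

For (3), let $D$ be the definable closure of $\wt E\cup\{\tilde x\}$ in $(\wt N,\te)$. Let $\sigma\colon D\to\wt{N'}$ be the elementary map which extends the residue map of $j$ and sends $\tilde x$ to $\tilde x'$. Consider triples $(F,j_F,V)$ with the following properties.
\begin{itemize}
\item[(a)] $F$ is a real closed $\LA$-substructure containing $E$ and $x$, with $\Gamma_F=\Gamma_E$ and $\wt F\subseteq D$. The $\LA$-embedding $j_F$ extends $j$, sends $x$ to $x'$ and induces $\sigma$ on $\wt F$.
\item[(b)] $V$ is a $\Q$-subspace of $\wt F$, each element of which has a lift $y\in F^\circ$ with $\e(y)\in F$ and $j_F(\e(y))=\e(j_F(y))$.
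\item[(c)] If $\eta_1,\dots,\eta_n\in\wt N$ are $\Q$-linearly independent modulo $V$, then $(\eta,\te(\eta))$ has transcendence degree at least $n$ over $\wt F$.
\end{itemize}

We use the following construction twice. Suppose $w$ is a tuple from $N^\circ$ whose residues lie in $D$ and are algebraically independent over $\wt F$, and $w^*$ is a tuple from $N'^\circ$ with residue $\sigma(\tilde w)$. Then $F(w)$ carries the Gauss valuation, and its order is read off from residues. Apply Lemma \ref{lem:A}(2) one coordinate at a time. We obtain an extension of $j_F$ to $F\langle w\rangle_\cA$ which sends $w$ to $w^*$. The value group is unchanged, the residue field is the real closure of $\wt F(\tilde w)$, and the induced map on it is $\sigma$.

By Theorem \ref{thm:ax}, $\tilde x$ and $\te(\tilde x)$ are algebraically independent over $\wt E$. Apply the construction to $E$ with $w=(x,\e(x))$ and $w^*=(x',\e(x'))$, and put $V=\wt E+\Q\tilde x$. The lifts described in (b) form a $\Q$-vector space, so (b) holds. Theorem \ref{thm:ax} applied to $(\tilde x,\eta)$ gives (c). Thus a triple exists. The conditions pass to unions of chains, so we may choose a maximal triple.

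We claim that every regular solution of a system with parameters in $\wt F$ has its coordinates in $V$. If not, choose a counterexample $\eta$ of least length $n$.

First, $\eta$ is linearly independent modulo $V$. Otherwise, after reordering, $k\eta_n=\sum_{i<n}m_i\eta_i+a$ with integers $k>0$ and $m_i$, and with $a\in V$. Put $\zeta_i=\eta_i/k$ for $i<n$, and substitute
\[
Y_i=kY_i'\quad(i<n),\qquad Y_n=\sum_{i<n}m_iY_i'+a/k .
\]
Since $a/k$ and $\te(a/k)$ lie in $\wt F$, we get $n$ Laurent polynomials in $(Y',\te(Y'))$ over $\wt F$. They vanish at $\zeta$, and their Jacobian matrix there has rank $n-1$. Selecting $n-1$ of them and clearing denominators shows that $\zeta$ is a regular solution. By minimality $\zeta\in V^{n-1}$, so $\eta\in V^n$, a contradiction.

Lift the parameters of the system for $\eta$ to a tuple $c$ in $F^\circ$. By Lemma \ref{lem:hensel}, $\eta$ lifts to a solution $y$ in $N$ with parameters $c$, and $\sigma(\eta)$ lifts to a solution $y^*$ in $N'$ with parameters $j_F(c)$. By regularity, the $n\times2n$ matrix $(\partial P/\partial Y,\partial P/\partial Z)$ has rank $n$ at $(\tilde c,\eta,\te(\eta))$. Split the coordinates of $(y,\e(y))$ into $n$-tuples $w,z$ so that the minor belonging to $z$ is a unit. Split $(y^*,\e(y^*))$ into $w^*,z^*$ in the same way.

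Then $z$ is algebraic over $F(w)$, and $\tilde z$ is algebraic over $\wt F(\tilde w)$. By (c), $\tilde w$ is algebraically independent over $\wt F$. Our construction extends $j_F$ to $F_1=F\langle w\rangle_\cA$, and $F_1$ contains $z$. The image of $z$ and the tuple $z^*$ solve the same polynomial system over $j_F(F)(w^*)$. They have the same residue, at which the Jacobian is invertible, so they are equal. Hence (a) and (b) hold for $F_1$ and $V_1=V+\sum_i\Q\eta_i$. So does (c), because $\wt{F_1}$ has transcendence degree $n$ over $\wt F$ and contains $(\eta,\te(\eta))$. This contradicts maximality and proves the claim.

The claim, applied to the equations $Y=a$ for $a\in\wt F$, gives $V=\wt F$. It then says that $\wt F$ is closed. By Lemma \ref{lem:test}, $F$ is an $\mL_\e$-substructure and $j_F$ is an $\mL_\e$-embedding. As $E\langle x\rangle\subseteq F$, this proves (3).
\end{proof}

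\subsection{The Extension Lemma for series with definable coefficients}

Here $T=T_\cB$. Let $b$ be generic and let $V$ range over its sufficiently small neighbourhoods. We consider $H(V)$-algebras $C_V$ with $H(V)$-linear maps $\ell_\mu\colon C_V\to H(V)$, for $\mu\in\N$, of two types.
\begin{itemize}
\item $C_V=H(V)[\![y]\!]$, and $\ell_\mu$ is the coefficient of $y^\mu$.
\item $C_V=H(U\cap(V\times\R))$, where $U$ is a fixed open cell whose base contains $V$. Here $\ell_\mu(f)(u)=\partial_z^\mu f(u,s(u))/\mu!$, where $z$ is the last variable and $s$ is a fixed definable analytic section of $U$.
\end{itemize}
In both cases the $\ell_\mu$ have trivial common kernel. Acting on coefficients, they give $B(V,n)$-linear maps $C_V\{\rho\}\to B(V,n)$.

\begin{lemma}\label{lem:finite}
Let $G\in C_V\{\rho\}^q$ and put $G_\mu=\ell_\mu(G)\in B(V,n)^q$. After shrinking $V$, we have $G=\sum_{\mu\in J}H_\mu G_\mu$ for a finite set $J$ and some $H_\mu\in C_V\{\rho\}$.
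\end{lemma}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $q$. Suppose $q>1$. The case $q=1$, applied to the first coordinate, gives a finite combination such that $G'=G-\sum H_\mu G_\mu$ has first coordinate $0$. By induction, $G'$ is a combination of the vectors $\ell_\kappa(G')=G_\kappa-\sum_\mu\ell_\kappa(H_\mu)G_\mu$. This suffices.

Let $q=1$ and $G\neq0$. Dividing by a power of $t$, we may assume that some $G_\mu$ has a non-zero coefficient of $t^0$. Fix this $\mu$. If $n=0$, then $G_\mu$ becomes invertible after shrinking $V$, and we are done.

If $n>0$, note that $H(V)$ is a domain. After a linear change of the variables $\rho$ over $\Q$, some monomial $t^0\rho_n^d$ therefore occurs in $G_\mu$. Take $d$ least, and shrink $V$ so that the coefficient of this monomial has no zero. Lemma \ref{lem:calc}(4) gives $G=QG_\mu+R$ with $\deg_{\rho_n}R<d$. Regard $R$ as a $d$-tuple of series in $n-1$ variables. By induction, $R$ is a combination of the series $\ell_\kappa(R)=G_\kappa-\ell_\kappa(Q)G_\mu$.
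\end{proof}

Identify $E$ with its image under $j$. The identities below come from identities of series, so they hold in every model containing $E$.

An \emph{$E$-function} of small variables $y=(y_1,\dots,y_p)$ is an expression $G(c,r,y)$, where $G\in B(U,n+p)$, the tuple $c$ is from $E^\circ$ with $\tilde c\in U$, and $r$ is a small tuple from $E$. Its residue is the constant $\ol G(\tilde c)$. We call it a \emph{unit} if this residue is non-zero, and \emph{small} otherwise. By Lemmas \ref{lem:generic} and \ref{lem:calc}(2), we can rewrite finitely many $E$-functions with a common generic $c$ and connected $U$, without changing the values of their coefficients in $y$. Small then means $\ol G=0$. By Lemma \ref{lem:calc}, the $E$-functions form an $E^\circ$-algebra in which units are invertible. Substituting $E$-functions in a series gives an $E$-function whenever their residues place them in its domain.

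In the situation of Lemma \ref{lem:ext}(3), an \emph{$x$-function} is an expression $G(c,X,r)$ with $G\in B(U,n)$, with $c,r$ from $E$ as above, and with $(\tilde c,\tilde x)\in U$. We evaluate it at elements whose residue has the type of $\tilde x$ over $\wt E$. Since $\wt E$ is definably closed, $(c,x)$ is generic whenever $c$ is. So $x$-functions have the same closure properties, a unit being one with $\ol G(\tilde c,\tilde x)\neq0$.

\begin{lemma}\label{lem:prep}
\leavevmode
\begin{enumerate}
\item A non-zero $E$-function of one variable is a polynomial over $E$ times a unit.
\item A non-zero $x$-function is an element of $E^\times$ times a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the function $\varphi$ be given by a series $G$ with parameters $b,r$, where $b$ is generic. In case (2), shrink the domain of $G$ to an open analytic cell $U$ containing $(\tilde b,\tilde x)$, and choose a section $s$. In each case $G\in C_V\{\rho\}$ for the corresponding algebra $C_V$. Write $G=\sum_{\mu\in J}H_\mu G_\mu$ by Lemma \ref{lem:finite}.

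Choose $\kappa\in J$ so that $a=G_\kappa(b,r)$ has the largest valuation. Then $a\neq0$, since $\varphi\neq0$. With $\lambda_\mu=G_\mu(b,r)/a\in E^\circ$, we get $\varphi=a\psi$, where $\psi$ is the function given by $\sum\lambda_\mu H_\mu$ at the parameters $b,r$. Applying $\ell_\kappa$ to the expression for $G$ and evaluating yields
\begin{equation}\label{eq:one}
\sum_{\mu\in J}\lambda_\mu\,\ell_\kappa(H_\mu)(b,r)=1 .
\end{equation}

(1) Write $\psi=\Psi(b',r',y)$ with $b'$ generic and $\Psi=\sum\Psi_ky^k$. By \eqref{eq:one}, $\ol{\Psi_\kappa}\neq0$. Let $d$ be least with $\ol{\Psi_d}\neq0$, and shrink the neighbourhood of $b'$ so that $\ol{\Psi_d}$ has no zero. Division gives $y^d=Q\Psi+R$ with $\deg_yR<d$. Comparing coefficients gives $\ol Q\,\ol{\Psi_d}=1$. Thus $\Psi=Q^{-1}(y^d-R)$.

(2) The residue of $\psi(x)$ is $g(\tilde x)$, where $g(z)=\sum\tilde\lambda_\mu\ol{H_\mu}(\tilde b,z)$ is defined on the fibre of $U$ over $\tilde b$. By \eqref{eq:one}, $g^{(\kappa)}(s(\tilde b))=\kappa!$, so $g\neq0$. A member of this definable family which vanishes on a subinterval vanishes on the whole fibre: this is true over $\R$ by analyticity, and it is a first-order statement. Hence $g$ has finitely many zeros. They lie in the definably closed field $\wt E$, so $g(\tilde x)\neq0$.
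\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext} for $T_\cB$]
(1) The field $\wt E$ is real closed by Lemma \ref{lem:generic}. The field $E$ is henselian, because for small $a_i$ the polynomial $1+Y+a_2Y^2+\dots+a_dY^d$ has a root given by a formal power series in the $a_i$. So $E$ is real closed once $\Gamma_E$ is divisible. By Zorn's lemma, it suffices to treat $E(x)$, where $x>0$, $v(x)\notin\Gamma_E$ and $x^p\in E$ for a prime $p$.

Each element of $E(x)^\circ$ is an element of $E^\circ$ plus a sum of small elements $a_ix^i$ with $0<i<p$. Their $p$-th powers lie in $E$. Thus a non-zero value of a basic series on $E(x)$ has the form $\varphi(y_1,\dots,y_l)$, where $\varphi$ is an $E$-function and the $y_i\in E(x)$ are small with $y_i^p\in E$. Regrouping monomials gives
\[
\varphi(y)=\sum_{\kappa\in\{0,\dots,p-1\}^l}y^\kappa\varphi_\kappa(y_1^p,\dots,y_l^p)
\]
with $E$-functions $\varphi_\kappa$. Hence $E(x)$ is a substructure, with residue field $\wt E$. The extension of $j$ to the ordered valued field $E(x)$ is an $\mL_\cB$-embedding.

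(2) and (3). In kind (ii) we translate, invert and change sign so that $x>0$, $v(x)<1$ and $v(x)\notin\Gamma_E$. A \emph{conjugate} of $x$ is an element of a model containing $E$ which has, over $E$, the same $\Ld$-type in case (2), or the same residual type in case (3). We identify terms over $E$ that agree at all conjugates.

In case (2), a \emph{chart} is a pair $(y,w)$ of one of the following forms, with $a,d,d'\in E$:
\begin{align*}
&\bigl((X-a)/d,\ 0\bigr)&&\text{with }v(x-a)<v(d),&&\text{in kind (i)},\\
&\bigl(X/d,\ d'/X\bigr)&&\text{with }v(d')<v(x)<v(d),&&\text{in kind (ii)}.
\end{align*}
Given two charts, there is a third in which the coordinates of both are small affine $E$-functions. Call a term \emph{analytic} if it is an $E$-function of some chart in case (2), or an $x$-function in case (3). Call it \emph{monomial} if it equals $cX^kW$, where $c\in E^\times$, $W$ is an analytic unit and $k\in\Z$, with $k=0$ except in kind (ii).

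\smallskip
\noindent\textbf{Step 1:} \emph{A monomial term of valuation at most $1$ at $x$ is analytic.} This is clear if $k=0$. Otherwise choose $d\in E$ with $v(cd^k)=1$. Then $cX^k=cd^k(X/d)^k$. Here $X/d$ is a coordinate of a chart if $k>0$, and $d/X$ is one if $k<0$. It follows that a sum of monomial terms is monomial if one of them has strictly larger valuation than the others.

\smallskip
\noindent\textbf{Step 2:} \emph{The term $X$ is monomial, and each non-zero analytic term is monomial.} In case (3) this is Lemma \ref{lem:prep}(2).

In kind (i), let $a\in E$ and choose $a'$ with $v(x-a')<v(x-a)$. Then
\[
X-a=(a'-a)\Bigl(1+\frac{X-a'}{a'-a}\Bigr)
\]
is monomial. A sum of two squares of monomial terms is monomial by Step 1, since $1+\varphi^2$ is a unit for every analytic $\varphi$. As $E$ is real closed, all non-zero polynomials are monomial. Now apply Lemma \ref{lem:prep}(1).

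In kind (ii), every non-zero Laurent polynomial is monomial by Step 1, with the exponent of its dominant term. Since $yw\in E\cc$, regrouping monomials writes an $E$-function of the chart as $\varphi^+(y)+w\varphi^-(w)$, with $E$-functions $\varphi^\pm$. By Lemma \ref{lem:prep}(1), each summand is zero or monomial, the first with $k\geqslant0$ and the second with $k<0$. If both are non-zero, their valuations differ, and Step 1 applies.

\smallskip
\noindent\textbf{Step 3:} \emph{Every term is zero or monomial.} We use induction on terms. Products and inverses are clear. For a sum of monomial terms with $v(\tau_2(x))\leqslant v(\tau_1(x))$, write $\tau_1+\tau_2=\tau_1(1+\tau_2/\tau_1)$ and use Steps 1 and 2. Finally, consider $F(\tau_1,\dots,\tau_l)$ for a basic series $F$. Each $\tau_i$ either has valuation greater than $1$ at all conjugates or is analytic. The residues of a tuple of analytic terms have the same type over $\wt E$ at all conjugates. So the tuple lies in the domain of $F$ at all conjugates or at none. The term is then analytic or zero, and Step 2 applies.

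\smallskip
By Step 3, the substructure generated by $E$ and $x$ is immediate over $E(x)$ in case (2), and has value group $\Gamma_E$ in case (3). Signs of monomial terms, comparisons of their valuations and the types of their residues are the same at all conjugates. Hence all conjugates satisfy the same atomic formulas over $E$. This extends $j$ to the generated substructure, and (1) extends it to $E\langle x\rangle$.
\end{proof}

\section{Weak o-minimality}\label{sec:wom}

The Extension Lemma shows that the added functions create no new subsets of the line.

\begin{proposition}\label{prop:line}
Let $E$ be a non-trivially valued real closed substructure of $N\models T$ with $\wt E\preceq\wt N$. Then every $E$-definable subset of $N$ is $\Ld(E)$-definable, and $E\preceq N$.
\end{proposition}

\begin{proof}
We may assume that $N$ is $(|E|+|\mL|)^+$-saturated. Let $x,x'\in N\setminus E$ have the same $\Ld$-type over $E$. If they are of kind (i) or (ii), they have the same $\mL$-type by Lemma \ref{lem:ext}(2) and Theorem \ref{thm:QE}. In kind (iii), the residues of $(x-a)/d$ and $(x'-a)/d$ lie in the same cut of $\wt E$. By o-minimality they have the same type over $\wt E$, and Lemma \ref{lem:ext}(3) gives the same conclusion. The first assertion follows by compactness. By \cite{CD}, a non-empty $\Ld(E)$-definable set meets $E$, so the Tarski--Vaught test gives the second.
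\end{proof}

\begin{theorem}\label{thm:wom}
The theory $T$ is weakly o-minimal.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:line} with $E=N$, and then \cite{CD}.
\end{proof}

\section{Global exponentiation}\label{sec:global}

Let $T$ be $T_\e$, or $T_\cB$ for a structure $\cR$ which defines $\exp$. In the second case, let $\e$ be the function given by $\exp\in H(\R)$. In either case $\e$ is an increasing isomorphism from the valuation ring onto the positive units, and both $\e$ and its inverse are named in $\mL$.

The theory $T(\exp)$, in the language $\mL\cup\{\exp,\log\}$, adds the following axioms to $T$. The map $\exp$ is an increasing isomorphism from the additive group onto the positive multiplicative group, with inverse $\log$. It extends $\e$, and $\exp x>x$ for $x$ above the valuation ring. In a model $N$ we have $\exp x>x^2/4$ for such $x$, and therefore
\begin{equation}\label{eq:growth}
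1<v(\log a)<v(a)\qquad\text{for all }a>N^\circ .
\end{equation}

\begin{theorem}\label{thm:exp}
The theory $T(\exp)$ has quantifier elimination and is weakly o-minimal.
\end{theorem}

We need two lemmas. Let $N,N'\models T(\exp)$. A real closed $\mL$-substructure $E\subseteq N$ is \emph{log-closed} if $\log E^{>0}\subseteq E$. A \emph{log-embedding} of $E$ is an $\mL$-embedding into $N'$ which commutes with $\log$. We use the following observation repeatedly.

\begin{itemize}
\item[$(*)$] Let $E$ be log-closed and let $F\supseteq E$ be a real closed $\mL$-substructure. Suppose $\Gamma_F$ is spanned, as a $\Q$-vector space over $\Gamma_E$, by the values of positive elements $x_i\in F$ with $\log x_i\in F$. Then $F$ is log-closed. An $\mL$-embedding of $F$ which commutes with $\log$ on $E$ and at the $x_i$ is a log-embedding.
\end{itemize}

Indeed, each positive element of $F$ is $cu\prod x_i^{q_i}$ with $c\in E^{>0}$, $q_i\in\Q$ and $u$ a positive unit of $F$, and $\log u=\e^{-1}(u)$.

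\begin{lemma}\label{lem:addexp}
Let $j$ be a log-embedding of a log-closed $E$, and let $a\in E$. Then $E\langle\exp a\rangle$ is log-closed, and $j$ extends to a log-embedding of it.
\end{lemma}

\begin{proof}
Assume $\exp a\notin E$. For $c\in E^{>0}$ we have $a-\log c\notin E^\circ$, since otherwise $\exp a=c\,\e(a-\log c)\in E$. Thus $v(\exp a)\notin\Gamma_E$, and $v(\exp a)>v(c)$ if and only if $a>\log c$. So $v(\exp j(a))$ realizes the image of the cut of $v(\exp a)$. Apply Lemma \ref{lem:ext}(2) and $(*)$.
\end{proof}

Now let $E$ be log-closed and closed under $\exp$, and let $x\in N\setminus E$. We define a sequence starting from $z_0=x$. If $z_n$ is not of kind (ii) over $E$, the sequence stops. Otherwise choose $\beta_n\in E$ with $v(z_n-\beta_n)\notin\Gamma_E$, and signs $\varepsilon_n,\delta_n$ such that
\[
x_n:=\bigl(\varepsilon_n(z_n-\beta_n)\bigr)^{\delta_n}>N^\circ ,
\]
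and put $z_{n+1}=\log x_n$. As $E$ is closed under $\exp$, we have $z_{n+1}\notin E$. For $n\geqslant1$ we have $\delta_n=1$, because $z_n-\beta_n\in N^\circ$ would give $v(x_{n-1})=v(\exp\beta_n)\in\Gamma_E$. Hence
\begin{equation}\label{eq:rec}
\log x_{n-1}=\beta_n+\varepsilon_nx_n\qquad(n\geqslant1).
\end{equation}

\begin{lemma}\label{lem:seq}
Suppose the sequence does not stop, and let $j$ be a log-embedding of $E$. Then $F=E\langle x_0,x_1,\dots\rangle$ is log-closed. Suppose that $x_n'\in N'$ are positive, that $\log x'_{n-1}=j(\beta_n)+\varepsilon_nx_n'$ for $n\geqslant1$, and that each $v(x_n')$ realizes the image of the cut of $v(x_n)$ in $\Gamma_E$. Then $j$ extends to a log-embedding of $F$ sending $x_n$ to $x_n'$. Such elements $x_n'$ exist if $N'$ is $|N|^+$-saturated.
\end{lemma}

\begin{proof}
Since $v(x_n)\neq v(\beta_n)$, \eqref{eq:rec} and \eqref{eq:growth} give $v(x_n)\leqslant v(\log x_{n-1})<v(x_{n-1})$. In particular $v(\log x_i)<v(x_{m+1})$ for $i>m$. For $c\in E^{>0}$ and rationals $q_m\neq0,q_{m+1},\dots,q_l$, it follows that
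\[
\log\bigl(c\,x_m^{q_m}\cdots x_l^{q_l}\bigr)=d+q_m\varepsilon_{m+1}x_{m+1}+r,
\]
where $d=\log c+q_m\beta_{m+1}\in E$ and $v(r)<v(x_{m+1})$. This element lies outside $N^\circ$. It has the sign of $d$ if $v(d)>v(x_{m+1})$, and the sign of $q_m\varepsilon_{m+1}$ otherwise. The same computation applies to the $x_n'$.

So the $v(x_n)$ are $\Q$-linearly independent over $\Gamma_E$, and $v(x_n)\mapsto v(x_n')$ extends the map induced by $j$ to an embedding of ordered $\Q$-vector spaces. Apply Lemma \ref{lem:ext}(2) to $x_0,x_1,\dots$ in turn. We obtain an $\mL$-embedding of $F$, and $\Gamma_F$ is spanned over $\Gamma_E$ by the $v(x_n)$. Now \eqref{eq:rec} and $(*)$ apply.

For existence, fix $l$ and choose $x_l'>0$ with $v(x_l')$ in the required cut. Define $x'_{n-1}=\exp(j(\beta_n)+\varepsilon_nx_n')$ for $n=l,\dots,1$. If $v(x_n')$ is in the required cut, then for each $c\in E^{>0}$ the element
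\[
\log\bigl(x'_{n-1}/j(c)\bigr)=j(\beta_n-\log c)+\varepsilon_nx_n'
\]
lies outside $N'^\circ$ and has the sign of $\log(x_{n-1}/c)$. Hence $v(x'_{n-1})$ is in the required cut too. The conditions are thus finitely satisfiable, and saturation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $N'$ be $|N|^+$-saturated. We show that every log-embedding of a log-closed substructure extends to $N$. Take a maximal extension $j$, with domain $E$. By Lemma \ref{lem:addexp}, $E$ is closed under $\exp$. Suppose $x\in N\setminus E$, and form the sequence above. If it stops at $z_n$, then $\Gamma_{E\langle z_n\rangle}=\Gamma_E$ by Lemma \ref{lem:ext}. Theorem \ref{thm:QE} and saturation extend $j$ to an $\mL$-embedding of $E\langle z_n\rangle$, which is a log-embedding by $(*)$. If the sequence does not stop, Lemma \ref{lem:seq} extends $j$. Both cases contradict maximality.

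Now let $E_0$ be a substructure in the full language. Every positive element of its real closure has a power of the form $cu$, with $c\in E_0$ and $u$ a positive unit. So the real closure is log-closed, and an embedding of $E_0$ extends to a log-embedding of it. Quantifier elimination follows. It also follows that log-embeddings of log-closed substructures are elementary.

For weak o-minimality, let $M$ be a model and let $N\succeq M$ be $(|M|+|\mL|)^+$-saturated. Let $x\in N\setminus M$, and suppose that $x'\in N$ lies in every $M$-definable convex set containing $x$. We claim that $x$ and $x'$ have the same type over $M$.

Form the sequence of $x$ over $M$. Each $z_n$ and $x_n$ is the value at $x$ of a strictly monotone $M$-definable function on a convex set. Let $z_n'$ and $x_n'$ be the values of these functions at $x'$. Preimages of convex sets under monotone functions are convex. So $z_n'$ and $x_n'$ lie in all $M$-definable convex sets containing $z_n$ and $x_n$ respectively.

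If the sequence stops at $z_n$, then $z_n$ and $z_n'$ have the same $\mL$-type over $M$ by Theorem \ref{thm:wom}. The resulting embedding of $M\langle z_n\rangle$ is a log-embedding by $(*)$, hence elementary. If the sequence does not stop, the $x_n'$ satisfy the hypotheses of Lemma \ref{lem:seq}, so $x_0$ and $x_0'$ have the same type over $M$. In both cases the claim follows by inverting the relevant monotone function.

Let $\varphi(X)$ be a formula over $M$. By the claim and saturation, each element of $N$ lies in an $M$-definable convex set on which $\varphi$ has constant truth value. Finitely many such sets cover $N$, again by saturation. Hence $\varphi(M)$ is a finite union of convex sets.
\end{proof}

It remains to produce models. The next construction follows that of logarithmic-exponential series \cite{DMM2,Kuh}, with the Extension Lemma controlling the value groups.

\begin{proposition}\label{prop:exist}
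Every model $M$ of $T$ has an elementary extension which expands to a model of $T(\exp)$.
\end{proposition}

\begin{proof}
A \emph{logarithm} on a real closed substructure $E$ will mean a strictly increasing homomorphism $\log\colon E^{>0}\to E$ which extends $\e^{-1}$ and satisfies $v(\log a)<v(a)$ for $a>E^\circ$.

Choose $N\succeq M$ such that the ordered group $\Gamma_M$ embeds in $(\wt N,+)$. Let $M_1\subseteq N$ be maximal among the real closed substructures containing $M$ with value group $\Gamma_M$. By Lemma \ref{lem:ext}(3), $\wt{M_1}=\wt N$. Lift the embedding to a $\Q$-linear map $\iota\colon\Gamma_M\to M_1^\circ$.

We continue in a sufficiently saturated elementary extension of $N$. Choose positive $s_0,s_1,\dots$ such that $1<v(s_{n+1})^k<v(s_n)$ and $v(s_0)^k<\gamma$ for all $n$, all $k\geqslant1$ and all $\gamma>1$ in $\Gamma_M$. By Lemma \ref{lem:ext}(2), $M_2=M_1\langle s_0,s_1,\dots\rangle$ has residue field $\wt N$. Its value group is the lexicographic sum of $\Gamma_M$ and the groups $v(s_n)^\Q$. Choose a $\Q$-linear section $\pi\colon\Gamma_{M_2}\to M_2^{>0}$ of $v$. For $\gamma\in\Gamma_M$ and a positive unit $u$, put
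\[
\log\Bigl(u\,\pi\bigl(\gamma\textstyle\prod_nv(s_n)^{q_n}\bigr)\Bigr)=\e^{-1}(u)+\iota(\gamma)s_0+\sum_nq_ns_{n+1}.
\]
The inequalities imposed on the $s_n$ show that this is a logarithm on $M_2$.

Suppose that $E$ has a logarithm and that $a\in E$ is not in its image. Then $a-\log c\notin E^\circ$ for all $c\in E^{>0}$. Choose $x>0$ with $v(x)\notin\Gamma_E$ such that $v(x)>v(c)$ exactly when $a>\log c$. By Lemma \ref{lem:ext}(2), $E\langle x\rangle$ has residue field $\wt E$ and value group $\Gamma_Ev(x)^\Q$. Define
\[
\log(cx^qu)=\log c+qa+\e^{-1}(u).
\]
This is an increasing homomorphism, by the choice of the cut. If $y=cx^qu$ is above the valuation ring, then so are $a'=\log c+qa\in E$ and $a'-\log a'$. Hence so is $\log(y/a')$, and $v(\log y)=v(a')<v(y)$. We have therefore extended the logarithm so that its image contains $a$.

Iterating from $M_2$ and taking unions, we reach a real closed substructure with a surjective logarithm and residue field $\wt N$. It is an elementary substructure by Proposition \ref{prop:line}. The inverse of its logarithm makes it a model of $T(\exp)$.
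\end{proof}

\begin{corollary}\label{cor:A}
Let $K\models T_\cA$, where $\cA$ contains the exponential series. For every compatible exponential on $K$, the resulting $\mL_\e\cup\{\exp,\log\}$-theory has quantifier elimination and is weakly o-minimal. Some elementary extension of $K$ carries such an exponential.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:exp}. The theory of real closed fields is complete and model complete. By Robinson's consistency theorem, $K$ therefore has an elementary extension whose residue field expands to a model of the theory of $\R_{\exp}$. That theory is o-minimal \cite{W}. Now apply Remark \ref{rem:lift} and Proposition \ref{prop:exist}.
\end{proof}

\begin{corollary}\label{cor:B}
Let $\cR$ be an o-minimal expansion of $\R_{\exp}$ with analytic cell decomposition. Let $K$ be the field of logarithmic-exponential transseries or the field of surreal numbers. Let $t^\Omega$ be a subgroup of the monomial group of one of the Hahn fields of which $K$ is the directed union. Then the theory of $K$ in $\mL_\cB\cup\{\exp,\log\}$ has quantifier elimination and is weakly o-minimal. In particular, $K$ with its exponential and all real formal power series, evaluated on infinitesimals, is weakly o-minimal.
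\end{corollary}

\begin{proof}
Both fields are directed unions of real closed Hahn fields over $\R$, with the usual proviso about proper classes for the surreal numbers. So they are models of $T_\cB$. Their exponentials are increasing isomorphisms onto the positive elements, are given by Taylor expansion on the valuation ring, and satisfy $\exp x>x$ \cite{DMM2,G}. Theorem \ref{thm:exp} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L.~\'Angel and X.~Caicedo. Restricted analytic valued fields with partial exponentiation. arXiv:2302.09435.

\bibitem{Ax} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem{BG} A.~Berarducci and F.~Gallinaro. On the elementary theory of the real exponential field. arXiv:2603.08365.

\bibitem{BD} N.~Bhardwaj and L.~van den Dries. Analytic Ax--Kochen--Ersov theory with lifts of the residue field and value group. arXiv:2401.04094.

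\bibitem{CD} G.~Cherlin and M.~A. Dickmann. Real closed rings II. Model theory. \emph{Ann. Pure Appl. Logic}, 25:213--231, 1983.

\bibitem{CHR} R.~Cluckers, I.~Halupczok and S.~Rideau-Kikuchi. Hensel minimality I. \emph{Forum Math. Pi}, 10:e11, 2022.

\bibitem{CL} R.~Cluckers and L.~Lipshitz. Fields with analytic structure. \emph{J. Eur. Math. Soc.}, 13:1147--1223, 2011.

\bibitem{CH} P.~Cubides Kovacsics and D.~Haskell. Real closed valued fields with analytic structure. arXiv:1812.02490. Numbering refers to the version of December 2018.

\bibitem{DD} J.~Denef and L.~van den Dries. $p$-adic and real subanalytic sets. \emph{Ann. of Math. (2)}, 128:79--138, 1988.

\bibitem{DL} L.~van den Dries and A.~H. Lewenberg. $T$-convexity and tame extensions. \emph{J. Symbolic Logic}, 60:74--102, 1995.

\bibitem{DMM} L.~van den Dries, A.~Macintyre and D.~Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math. (2)}, 140:183--205, 1994.

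\bibitem{DMM2} L.~van den Dries, A.~Macintyre and D.~Marker. Logarithmic-exponential series. \emph{Ann. Pure Appl. Logic}, 111:61--113, 2001.

\bibitem{DM} L.~van den Dries and C.~Miller. On the real exponential field with restricted analytic functions. \emph{Israel J. Math.}, 85:19--56, 1994.

\bibitem{DS} L.~van den Dries and P.~Speissegger. The field of reals with multisummable series and the exponential function. \emph{Proc. London Math. Soc. (3)}, 81:513--565, 2000.

\bibitem{G} H.~Gonshor. \emph{An introduction to the theory of surreal numbers}. Cambridge University Press, 1986.

\bibitem{HHP} Y.~Halevi, A.~Hasson and Y.~Peterzil. A note on uniform finiteness in weakly o-minimal expansions of groups. arXiv:2606.12982.

\bibitem{Kir} J.~Kirby. Exponential algebraicity in exponential fields. \emph{Bull. London Math. Soc.}, 42:879--890, 2010.

\bibitem{Kuh} S.~Kuhlmann. \emph{Ordered exponential fields}. Fields Institute Monographs 12, Amer. Math. Soc., 2000.

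\bibitem{LS} J.-M. Lion and P.~Speissegger. Analytic stratification in the Pfaffian closure of an o-minimal structure. \emph{Duke Math. J.}, 103:215--231, 2000.

\bibitem{L} L.~Lipshitz. Rigid subanalytic sets. \emph{Amer. J. Math.}, 115:77--108, 1993.

\bibitem{NSV} K.~H. Nguyen, M.~Stout and F.~Vermeulen. Almost real closed fields with real analytic structure. arXiv:2401.10758.

\bibitem{Res} J.-P. Ressayre. Integer parts of real closed exponential fields. In \emph{Arithmetic, proof theory, and computational complexity}, pages 278--288. Oxford University Press, 1993.

\bibitem{W} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\end{thebibliography}

\end{document}
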